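# A direct proof of the stable regularity lemma for Keisler measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Malliaris–Pillay regularity lemma for a stable relation with arbitrary Keisler measures. The proof uses only finite additivity and the definition of stability. It consists of two greedy constructions of a half-graph and a routine exhaustion argument. It also gives definable exceptional sets and an explicit polynomial bound on the number of parts.

## 1. The theorem

Let $V,W$ be sets, and regard a relation between them as a function $R:V\times W\to\{0,1\}$. A **$k$-ladder** (or half-graph) consists of $a_1,\dots,a_k\in V$ and $b_1,\dots,b_k\in W$ such that $R(a_i,b_j)=1$ if and only if $i\le j$. The relation is **stable** if it has no $k$-ladder for some $k\ge1$.

Call a subset of $V$ **definable** if it is a finite Boolean combination of sets $\{x:R(x,b)=1\}$ with $b\in W$. Definable subsets of $W$ are defined symmetrically. Let $\mu$ and $\nu$ be finitely additive probability measures on the definable subsets of $V$ and $W$, respectively.

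Let $t\in\{0,1\}$. A pair of definable sets $X\subseteq V$, $Y\subseteq W$ is **$(\varepsilon,t)$-homogeneous** if there are definable sets $X'\subseteq X$ and $Y'\subseteq Y$, with $\mu(X')\le\varepsilon\mu(X)$ and $\nu(Y')\le\varepsilon\nu(Y)$, such that

$$
\begin{aligned}
\nu\{y\in Y:R(a,y)\ne t\}&\le\varepsilon\nu(Y) &&\text{for all } a\in X\setminus X',\\
\mu\{x\in X:R(x,b)\ne t\}&\le\varepsilon\mu(X) &&\text{for all } b\in Y\setminus Y'.
\end{aligned}
$$

**Theorem.** *Suppose $R$ has no $k$-ladder, and let $0<\varepsilon<1$. There are partitions $V=V_1\cup\dots\cup V_m$ and $W=W_1\cup\dots\cup W_n$ into definable sets of positive measure such that every pair $(V_i,W_j)$ is $(\varepsilon,t)$-homogeneous for exactly one $t\in\{0,1\}$.*

This contains Theorem 1.1 of Malliaris and Pillay [MP]. Given a stable graph definable in a saturated structure, restrict the two Keisler measures to the sets that are definable in our sense. These sets are given by $\Delta$-formulas and $\Delta^*$-formulas in the terminology of [MP]. The values $t=1$ and $t=0$ are their alternatives (i) and (ii), each including its dual clause.

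Two conventions in [MP] need a comment. First, "exactly one" presupposes $\varepsilon<1$, since otherwise both alternatives are vacuous. Second, the statement in [MP] uses the letter $m$ for both partitions, whereas its proof uses $m$ and $n$, as we do. Equal numbers of nonempty parts cannot be required, since $V$ may be a single point.

## 2. Previous proofs and what is new

Stable regularity is due to Malliaris and Shelah [MS], who proved it for finite graphs, with equitable partitions and polynomial bounds. The known proofs follow two routes.

**The model-theoretic route.** The proof in [MP] uses induction on local rank, Keisler's results on measures and forking [K], uniqueness of nonforking extensions, and definability and symmetry of stable types. Pillay [P2] simplified the method. Conant and Terry [CT1] simplified it further and presented it from first principles. They prove that stable types are definable, deduce a bound on the number of types, extend the measure to a regular Borel measure on the Stone space, and show that this measure is atomic.

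**The combinatorial route.** For finite graphs, the simplest proof I know is the streamlining of [MS] outlined by Terry and Wolf [TW, §5] and developed for real-valued functions in [CT2]. It has four steps.

1. Prove Hodges' theorem [H] that a relation with no long ladder encodes no tall binary tree. This is a separate induction, usually resting on a Ramsey lemma for trees; see also [ALMM, CT3].
2. Show that a set with no large "good" subset encodes a tall tree.
3. Remove good subsets greedily.
4. Show by double counting that pairs of good sets are homogeneous.

Coregliano and Jeronimo [CJ] give algorithms and essentially tight bounds for finite graphs in terms of tree height. For finitely additive measures, double counting is not directly available, because Fubini's theorem can fail (Remark 2). Chernikov and Starchenko [CS] extend the combinatorial method to such measures, and to hypergraphs, with polynomial bounds. They work within a theory of products of finitely approximated measures.

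**What is new.** The contribution here is the proof. It keeps step 3 and replaces the other steps with two direct arguments.

- Lemma 1 replaces steps 1 and 2 with a single loop. It follows one decreasing chain of sets and reads off a ladder if the chain is too long. It needs no rank, tree dimension or Ramsey lemma.
- Lemma 3 replaces step 4 with a greedy choice of $2k$ points. It works for finitely additive measures and gives both dual clauses together. It needs no product measure, integration or definability of types.

To my knowledge, this proof has not appeared before. Section 3 is the entire argument, and it invokes no outside result.

**Credit for ideas.** Good sets and their greedy extraction come from [MS]. The sorting in Lemma 1 is the Erdős–Rado tree construction familiar from Ramsey's theorem. Splitting parameters by a single point and extending a ladder at either end come from inductive proofs of Hodges' theorem, such as the one in [ALMM]. Following a single chain is the viewpoint of mistake-bounded learning [L], especially learning with a consistent oracle [AADDF, KS]. Lemma 3 adapts the alternating construction in the classical proof of symmetry for stable types [P1, Chapter 1, Lemma 2.8].

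## 3. The proof

Assume that $R$ has no $k$-ladder, and let $0<\delta<1$. For $X\subseteq V$, $b\in W$ and $t\in\{0,1\}$, write

$$X_b^t=\{x\in X:R(x,b)=t\}.$$

A definable set $X\subseteq V$ of positive measure is **$\delta$-good** if, for every $b\in W$, one of $X_b^0,X_b^1$ has measure at most $\delta\mu(X)$. Good subsets of $W$ are defined symmetrically.

Exchanging $V$ and $W$ preserves the absence of $k$-ladders, as one sees by reversing the indices. So Lemmas 1 and 2 also apply to $W$.

**Lemma 1.** *Every definable $A\subseteq V$ of positive measure contains a $\delta$-good set of measure at least $\delta^{2^k-2}\mu(A)$.*

*Proof.* We shrink a definable set $X$, initially $A$, while storing points at the nodes of the binary tree of finite $0$–$1$ strings. At the start, store any point of $A$ at the root and leave all other nodes vacant. While $X$ is not $\delta$-good, perform the following round.

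1. Choose $b\in W$ such that both $X_b^0$ and $X_b^1$ have measure greater than $\delta\mu(X)$.
2. Walk down from the root. At a node storing the point $a$, move to the child obtained by appending the digit $R(a,b)$. Stop at the first vacant node $\tau$, and let $t$ be its last digit.
3. Replace $X$ by $X_b^{1-t}$. Store any point of this new $X$ at $\tau$, and label $\tau$ with $b$.

Each round keeps more than a $\delta$ fraction of the measure of $X$, so $X$ stays nonempty. Each round also fills a new node whose ancestors are already filled. There are $2^k-2$ nonempty strings of length less than $k$. It therefore suffices to show that no node of length $k$ is ever filled.

Suppose that $t_1\dots t_k$ is filled. For $0\le i\le k$, let $a_i$ be the point stored at $t_1\dots t_i$. For $1\le j\le k$, let $b_j$ be the label of $t_1\dots t_j$. Then

$$
R(a_i,b_j)=
\begin{cases}
t_{i+1} & \text{if } i<j,\\
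1-t_j & \text{if } i\ge j.
\end{cases}
\tag{1}
$$

The first case holds because the walk of $b_j$ followed this branch. The second holds because $a_i$ was chosen from $X$ after $X$ had been cut down using $b_j$.

Arrange these points in a list as follows. Start with $a_k$ alone. For $j=k,k-1,\dots,1$:

- if $t_j=1$, put $a_{j-1},b_j$ at the front;
- if $t_j=0$, put $b_j,a_{j-1}$ at the back.

For example, the branch $101$ gives $a_0,b_1,a_2,b_3,a_3,b_2,a_1$.

By (1), the new point $a_{j-1}$ has $R$-value $t_j$ with each of $b_j,\dots,b_k$, and the new point $b_j$ has $R$-value $1-t_j$ with each of $a_j,\dots,a_k$. So at every stage, $R(a,b)=1$ for points of the list exactly when $a$ precedes $b$. The list also alternates between $a$'s and $b$'s, beginning and ending with an $a$. The first $2k$ terms of the final list thus form a $k$-ladder, a contradiction. ∎

**Lemma 2.** *$V$ has a finite partition into $\delta$-good sets.*

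*Proof.* Put $\gamma=\delta/2$ and $c=\gamma^{2^k-2}$. Using Lemma 1, successively remove $\gamma$-good sets $V_1,V_2,\dots$ from $V$, each carrying at least a fraction $c$ of the remaining measure. Stop as soon as the remainder $Z$ satisfies $\mu(Z)\le\gamma\mu(V_1)$. This must happen, because $\mu(Z)\le(1-c)^m$ after $m$ removals.

Now add $Z$ to $V_1$. For each $b$, one of $(V_1\cup Z)_b^0$ and $(V_1\cup Z)_b^1$ has measure at most

$$\gamma\mu(V_1)+\mu(Z)\le\delta\mu(V_1\cup Z).$$

So all the parts are $\delta$-good. ∎

**Lemma 3.** *Suppose $k\delta<1/2$. If $X\subseteq V$ and $Y\subseteq W$ are $\delta$-good, then $(X,Y)$ is $(k\delta,t)$-homogeneous for some $t$.*

*Proof.* By goodness, each $a\in X$ and each $b\in Y$ has a majority value $f(a),g(b)\in\{0,1\}$ whose error set

$$E_a=\{y\in Y:R(a,y)\ne f(a)\},\qquad F_b=\{x\in X:R(x,b)\ne g(b)\}$$

satisfies $\nu(E_a)\le\delta\nu(Y)$ or $\mu(F_b)\le\delta\mu(X)$, respectively. Put $X_t=f^{-1}(t)$ and $Y_t=g^{-1}(t)$. We do not assume that $X_t$ and $Y_t$ are definable.

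Call a subset of $X$ *small* if it lies in a definable subset of $X$ of measure at most $k\delta\mu(X)$. Define small subsets of $Y$ in the same way.

*Claim: for each $t$, at least one of $X_t$ and $Y_{1-t}$ is small.*

Otherwise neither set can be covered by $k$ or fewer error sets. We can then choose $a_1,\dots,a_k\in X_t$ and $b_1,\dots,b_k\in Y_{1-t}$ one at a time, in any prescribed order, so that each point avoids the error sets of all points already chosen on the other side. This gives

$$
R(a_i,b_j)=
\begin{cases}
t & \text{if } a_i \text{ was chosen before } b_j,\\
1-t & \text{otherwise.}
\end{cases}
$$

Use the order $a_1,b_1,\dots,a_k,b_k$ if $t=1$, and the reverse order if $t=0$. In both cases we obtain a $k$-ladder. This proves the claim.

Since $k\delta<1/2$, neither $X$ nor $Y$ is a union of two small sets. Choose $t$ such that $X_t$ is not small. By the claim, $Y_{1-t}$ is small. Hence $Y_t$ is not small, and the claim for $1-t$ shows that $X_{1-t}$ is small.

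Let $X'\supseteq X_{1-t}$ and $Y'\supseteq Y_{1-t}$ be definable sets witnessing smallness. Then $f=t$ on $X\setminus X'$ and $g=t$ on $Y\setminus Y'$. The bounds on $E_a$ and $F_b$ now give the two required inequalities. ∎

*Proof of the Theorem.* Choose $\delta>0$ with $k\delta<\min(\varepsilon,1-\varepsilon)$. In particular, $k\delta<1/2$. By Lemma 2, partition $V$ and $W$ into finitely many $\delta$-good sets. By Lemma 3, each pair $(V_i,W_j)$ is $(k\delta,t)$-homogeneous for some $t$, and hence $(\varepsilon,t)$-homogeneous.

Suppose it were also $(\varepsilon,1-t)$-homogeneous. Since $k\delta+\varepsilon<1$, some $a\in V_i$ avoids both exceptional sets. Splitting $W_j$ according to the value of $R(a,y)$ gives

$$\nu(W_j)\le(k\delta+\varepsilon)\,\nu(W_j)<\nu(W_j),$$

a contradiction. ∎

## 4. Remarks

**Remark 1 (the number of parts).** In Lemma 2 we have $\mu(V_1)\ge c$, so the process has stopped once $e^{-cm}\le\gamma c$. For $\varepsilon\le1/2$, take $\delta=\varepsilon/(2k)$, so that $\gamma=\varepsilon/(4k)$. This gives

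$$m,n\le\left\lceil(2^k-1)\left(\frac{4k}{\varepsilon}\right)^{2^k-2}\ln\frac{4k}{\varepsilon}\right\rceil.$$

The proof in [MP] gives no explicit bound, although polynomial bounds are known from [MS, CS]. With counting measures, the Theorem applies directly to finite graphs, without an ultraproduct. As in [MP], the partitions need not be equitable.

**Remark 2 (why stability is used twice).** In a finite graph, pairs of good sets are nearly homogeneous without any stability assumption [CT1, Lemma 3.3]. This fails for finitely additive measures.

Let $V=W=\mathbb N$, and let $R(a,b)=1$ exactly when $a\le b$. Give finite sets measure $0$ and cofinite sets measure $1$. Then $V$ and $W$ are $\delta$-good for every $\delta>0$. However, every $a$ is adjacent to almost every $b$, while every $b$ is nonadjacent to almost every $a$. So $(V,W)$ is not $(\varepsilon,t)$-homogeneous for any $\varepsilon<1$ and either $t$. Thus Lemma 3 cannot follow from double counting alone.
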